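\documentclass[12pt]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{A short proof of fixation for the \\ stochastic sandpile model on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the stochastic sandpile model on $\Z$, a site with two or more particles
topples at rate $1$ and emits two of them, each of which independently steps
left with probability $q\in(0,1)$ and right otherwise. Podder and Rolla proved
that the system locally fixates when the density is below $1/2$. We give a
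short, self-contained proof, which also raises the threshold to
$(1+\min\{q,1-q\})/2$, and hence to $3/4$ for symmetric jumps. We bound the
number of topplings by a greedy recursion along the line, whose analysis comes
down to whether a walk with steps $0$, $1$ and $2$ lands on a given integer.
\end{abstract}

\section{Introduction}\label{intro}

The stochastic sandpile model is an abelian version of Manna's
model~\cite{Manna91} in which particles leave crowded sites two at a time. On
the integer line, with probability $q$ of jumping to the left, Rolla and
Sidoravicius~\cite{RS12} showed that the motion dies out locally at densities
below $q(1-q)$. Podder and Rolla~\cite{PR21} replaced this bound by $\frac12$,
for every $0<q<1$. This paper gives a simpler proof of their theorem. The proof
uses no earlier result on sandpiles, and it yields a strictly larger threshold
for every $q$.

We review related work in \S\ref{background}, state the results in
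\S\ref{model} and explain the idea in \S\ref{method}. In \S\ref{sitewise} we
construct the process and prove the least action principle. In
\S\ref{strategy} we define a recursion and check that its success forces
fixation. In \S\ref{success} we show that the probability of success can be
made as close to $1$ as we wish.

\subsection{Background}\label{background}

Sandpiles with a conserved number of particles pass from an absorbing phase to
an active phase at a critical density $\zeta_c$, and this transition is thought
to underlie self-organized criticality. For symmetric jumps on $\Z$,
simulations give $\zeta_c\approx0.9489$~\cite{DAMPVZ01}. Hoffman, Hu, Richey
and Rizzolo~\cite{HHRR22} proved that $\zeta_c<1$ in this case. Sidoravicius
and Teixeira~\cite{ST17} proved that $\zeta_c>0$ on $\Z^d$. Campailla, Forien
and Taggi~\cite{CFT24} proved that $\zeta_c<1$ on $\Z^d$, and found a short
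proof of $\zeta_c>0$ on vertex-transitive graphs, which does not reach
$\frac12$ on the line. To our knowledge, the bound of~\cite{PR21} was the best
lower bound available on $\Z$, and no other proof of it has appeared.

The work closest to ours in method is that of Hoffman, Johnson and
Junge~\cite{HJJ24} on the density conjecture for activated random walk. They
build stable odometers on an interval one site at a time from the mass-balance
equations, encode them as paths in a process called layer percolation, and
obtain lower bounds on the critical density from greedy paths. We owe this
point of view to them: the recursion in \S\ref{strategy} is a sandpile analogue
of a greedy path that looks one step ahead. It can be analysed directly,
without layer percolation.

\subsection{Description of the model and results}\label{model}

Fix $0<q<1$, and let $\eta_t(x)\in\N_0=\{0,1,2,\dots\}$ be the number of
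particles at $x\in\Z$ at time $t$. A site holding at least two particles is
\emph{unstable}, and the other sites are \emph{stable}. Unstable sites
\emph{topple} independently at rate $1$. When $x$ topples, two particles leave
it, and each independently goes to $x-1$ with probability $q$ or to $x+1$ with
probability $1-q$. The system \emph{locally fixates} if each site topples
finitely many times, receives finitely many particles and is eventually stable.

\begin{theorem}\label{main}
Let the variables $\eta_0(x)$, $x\in\Z$, be i.i.d.\ with mean $\zeta$. If
\[
\zeta<\frac{1+\min\{q,1-q\}}{2},
\]
and in particular if $\zeta\leqslant\frac12$, then the system locally fixates
almost surely.
\end{theorem}

The case $\zeta<\frac12$ is the theorem of~\cite{PR21}. The values $q=0$ and
$q=1$ have to be excluded, there as well as here. For these values pairs of
particles travel in one direction for ever, so the system does not fixate when
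$\Prob[\eta_0(0)\geqslant2]>0$.

The randomness of the initial configuration plays no part in the proof. What we
actually show is the following.

\begin{theorem}\label{deterministic}
Let $\eta\in\N_0^{\Z}$ be a fixed configuration such that
\begin{equation}\label{averages}
\limsup_{n\to\infty}\frac1n\sum_{x=1}^n\eta(x)<1-\frac q2,
\qquad
\limsup_{n\to\infty}\frac1n\sum_{x=1}^n\eta(-x)<1-\frac{1-q}2 .
\end{equation}
Then the system started from $\eta$ locally fixates almost surely.
\end{theorem}

Under the hypothesis of Theorem~\ref{main}, the strong law of large numbers
shows that $\eta_0$ satisfies~\eqref{averages} almost surely. So
Theorem~\ref{main} follows from Theorem~\ref{deterministic} by conditioning on
$\eta_0$. By the ergodic theorem, it also holds for every translation-invariant
ergodic initial law. From now on we fix $\eta$ satisfying~\eqref{averages}.

\subsection{About the proof method}\label{method}

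The proofs in~\cite{RS12,PR21} follow the particles one by one. Topplings are
split into half-topplings, an explorer is sent ahead of each particle, and a
trap is chosen on the explorer's path. To control the distance between traps,
Podder and Rolla reverse the paths in time, identify them as $h$-transforms,
and study the joint parities of the local times of many explorers.

We follow no particles at all. It is enough to propose a finite number $u(x)$
of topplings for each site, in such a way that the resulting heights are at
most $1$. These topplings need not be executable in any order. We take $u(0)$
large and work outwards. Once $u(x-1)$ and $u(x)$ are known, there is a number
$m$ of particles that $x$ can accept from its right neighbour, and we let $x+1$
topple as many times as it can without sending more than $m$. A toppling sends
at most two particles, so the number sent is $m$ or $m-1$, and $x$ ends with
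one particle or none. The first alternative has probability close to
$1-\frac q2$ when $m$ is large. The sites therefore store particles at a higher
rate than $\eta$ supplies them, and this surplus keeps $m$ large.

\section{Site-wise representation}\label{sitewise}

We use stacks of instructions, as in~\cite{DF91,RS12}. Give each site a Poisson
clock of rate $1$, and let $(\xi_{x,j}:x\in\Z,\ j\geqslant1)$ be
Binomial$(2,q)$ variables, all these objects being independent. A site topples
whenever its clock rings while it is unstable. The $j$-th toppling of $x$ sends
$\xi_{x,j}$ particles to $x-1$ and $2-\xi_{x,j}$ particles to $x+1$.

This rule defines the process of \S\ref{model}, by the usual argument of
Harris~\cite{Harris72}. Almost surely no two clocks ring together, and for
every $t$ there are infinitely many sites on both sides of the origin whose
clocks are \emph{silent} during $[0,t]$. A silent site emits nothing. Between
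two silent sites, the evolution up to time $t$ is thus obtained by going
through finitely many rings in chronological order.

The first $k$ topplings of $x$ send
\[
L_x(k)=\sum_{j=1}^k\xi_{x,j}
\qquad\text{and}\qquad
R_x(k)=2k-L_x(k)
\]
particles to the left and to the right, respectively. Both sequences start at
$0$ and have increments in $\{0,1,2\}$. Since $0<q<1$, both tend to infinity
almost surely.

We call any function $u:\Z\to\N_0$ an \emph{odometer}, and we set
\begin{equation}\label{height}
\eta^u(x)=\eta(x)+R_{x-1}\big(u(x-1)\big)+L_{x+1}\big(u(x+1)\big)-2u(x).
\end{equation}
This number is allowed to be negative. If $h_t(x)$ counts the topplings of $x$
up to time $t$, then $\eta_t=\eta^{h_t}$. The next lemma is the least action
principle, in the form found in~\cite{FLP10,BL16}. We include its proof.

\begin{lemma}\label{least_action}
Almost surely, if some odometer $u$ satisfies $\eta^u(x)\leqslant1$ for all
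$x\in\Z$, then the system locally fixates.
\end{lemma}

\begin{proof}
We claim that $h_t\leqslant u$ for all $t$. Otherwise, choose $t$, a site where
$h_t>u$, and sites $a$ and $b$ on either side of it which are silent during
$[0,t]$. Consider the first toppling in $(a,b)$ that takes the count of some
site $x$ above $u(x)$. The counts $h$ just before it satisfy $h(x)=u(x)$ and
$h(x\pm1)\leqslant u(x\pm1)$. Since $R_{x-1}$ and $L_{x+1}$ are non-decreasing,
$\eta^h(x)\leqslant\eta^u(x)\leqslant1$. So $x$ was stable and could not
topple, which proves the claim.

Hence every site topples finitely many times and receives finitely many
particles. Its final height is at most $1$, because its clock never stops
ringing.
\end{proof}

\section{Strategy for stabilization}\label{strategy}

We describe the construction to the right of the origin. The reflection
$x\mapsto-x$ exchanges $L$ with $R$, $q$ with $1-q$, and the two conditions
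in~\eqref{averages}, so the same construction and estimates apply to the left.

\subsection{Procedure for choosing the odometer}\label{procedure}

Let $K$ and $M$ be non-negative integers, and put $u(0)=K$. For
$x=0,1,2,\dots$ in turn, given $u(x)$ and $B_0,\dots,B_{x-1}$, define
\begin{align*}
S_x&=\sum_{y=0}^{x-1}B_y-\sum_{y=0}^{x}\eta(y),\\
m_x&=\max\big\{M,\ R_x(u(x))+S_x\big\},\\
u(x+1)&=\max\big\{k\in\N_0: L_{x+1}(k)\leqslant m_x\big\},\\
B_x&=\1\big\{L_{x+1}(k)=m_x\text{ for some }k\in\N_0\big\}.
\end{align*}
The value $u(x+1)$ is well defined and finite, because $L_{x+1}$ starts at
$0\leqslant m_x$ and tends to infinity. As its increments belong to
$\{0,1,2\}$, we have
\begin{equation}\label{undershoot}
L_{x+1}\big(u(x+1)\big)=m_x-1+B_x .
\end{equation}
The procedure \emph{fails at $x$} if $R_x(u(x))+S_x<M$, and it \emph{succeeds}
if it fails at no $x\geqslant0$. The maximum with $M$ lets the recursion
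continue after a failure, so no estimate will need to be conditioned on
success.

\subsection{Success implies fixation}\label{implies}

Run the procedure and its mirror image with the same $K$, and possibly with
different values of $M$. Together they define an odometer $u$ on $\Z$.

\begin{lemma}\label{stable}
If both procedures succeed, then $\eta^u(x)\leqslant1$ for all $x\in\Z$.
\end{lemma}

\begin{proof}
Let $F_x=L_{x+1}(u(x+1))-R_x(u(x))$ be the net flow from $x+1$ to $x$, so
that~\eqref{height} reads $\eta^u(x)=\eta(x)+F_x-F_{x-1}$. For $x\geqslant0$,
success gives $m_x=R_x(u(x))+S_x$, and then~\eqref{undershoot} gives
\[
F_x=S_x-1+B_x=-1+\sum_{y=0}^x\big(B_y-\eta(y)\big).
\]
Therefore $\eta^u(x)=B_x\leqslant1$ for $x\geqslant1$, and the net flow into
the origin from the right is $F_0\leqslant-\eta(0)$. By reflection,
$\eta^u(x)\leqslant1$ for $x\leqslant-1$, and the net flow into the origin from
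the left is $-F_{-1}\leqslant-\eta(0)$. It follows that
$\eta^u(0)\leqslant-\eta(0)\leqslant0$.
\end{proof}

\section{High probability of success}\label{success}

\begin{lemma}\label{likely}
There is an $M$ for which the probability that the procedure succeeds tends to
$1$ as $K\to\infty$.
\end{lemma}

By this lemma and its mirror image, the probability that both procedures
succeed tends to $1$. By Lemmas~\ref{stable} and~\ref{least_action}, the
probability of local fixation is at least as large. It does not depend on $K$,
so it equals $1$, which proves Theorem~\ref{deterministic}.

Lemma~\ref{likely} rests on the following renewal computation.

\begin{lemma}\label{hitting}
Let $r_m=\Prob[L_0(k)=m\text{ for some }k\in\N_0]$. Then $r_m\to1-\frac q2$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
A non-zero increment of $L_0$ equals $2$ with probability
\[
p=\frac{q^2}{1-(1-q)^2}=\frac{q}{2-q}<1 .
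\]
The walk misses $m\geqslant1$ exactly when it visits $m-1$ and its next
non-zero increment is $2$. Thus $r_m=1-p\,r_{m-1}$. Since $p<1$, the sequence
converges to the fixed point $\frac1{1+p}=1-\frac q2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{likely}]
By~\eqref{averages}, we can choose $\gamma$ and $\beta$ with
\[
\limsup_{n\to\infty}\frac1n\sum_{x=1}^n\eta(x)<\gamma<\beta<1-\frac q2 .
\]
By Lemma~\ref{hitting}, we can choose $M$ so that $r_m\geqslant\beta$ for all
$m\geqslant M$. Let $E_x$ be the event that the procedure fails at $x$. We
bound its probability in two ways.

\emph{Failure at a distant site is unlikely, uniformly in $K$.} The variables
$m_x$ and $B_0,\dots,B_{x-1}$ are determined by the instructions at the sites
$0,\dots,x$, and $L_{x+1}$ is independent of these instructions. Conditionally
on them, $B_x=1$ with probability $r_{m_x}\geqslant\beta$. Taking one
conditional expectation at a time, we get
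\[
\Ex\big[e^{-\theta(B_0+\dots+B_{x-1})}\big]
\leqslant\big(1-\beta+\beta e^{-\theta}\big)^x
\qquad\text{for all }\theta>0 .
\]
Since $\gamma<\beta$, we can fix $\theta$ so small that
$\rho=e^{\theta\gamma}(1-\beta+\beta e^{-\theta})<1$. Take $x_0$ such that
$M+\sum_{y=0}^x\eta(y)\leqslant\gamma x$ for all $x\geqslant x_0$. The event
$E_x$ implies $S_x<M$, so Markov's inequality gives
\begin{equation}\label{far}
\Prob[E_x]\leqslant\Prob[B_0+\dots+B_{x-1}<\gamma x]\leqslant\rho^x
\qquad\text{for all }x\geqslant x_0 .
\end{equation}
Neither $\rho$ nor $x_0$ depends on $K$.

\emph{Failure at a given site is unlikely when $K$ is large.} Keep the
instructions fixed and let $K\to\infty$. We have $u(0)\to\infty$. Suppose that
$u(x)\to\infty$. Since $S_x\geqslant-\sum_{y=0}^x\eta(y)$ for every $K$, we get
$R_x(u(x))+S_x\to\infty$, and so
$u(x+1)\geqslant\lfloor m_x/2\rfloor\to\infty$. By induction,
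$R_x(u(x))+S_x\to\infty$ almost surely for every $x\geqslant0$. Hence
\begin{equation}\label{near}
\lim_{K\to\infty}\Prob[E_x]=0\qquad\text{for all }x\geqslant0 .
\end{equation}

By~\eqref{far}, \eqref{near} and dominated convergence,
$\sum_{x\geqslant0}\Prob[E_x]\to0$ as $K\to\infty$. This sum bounds the
probability that the procedure does not succeed.
\end{proof}

\end{document}
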